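# Fourier Diagrams and the Tree Approximation at Polynomial Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Pesenti expanded first-order algorithms on a Wigner matrix in *Fourier diagrams*. They classified the joint moments of diagrams of constant size, and showed that constantly many steps of a polynomial algorithm are described by the trees. We extend both results to polynomial scales.

For bounded degrees, the classification holds up to $n^{1/3-o(1)}$ vertices, and we find the exact tradeoff between size and degree for each moment. The tree approximation holds in mean square for $n^{\Omega(1)}$ steps of every polynomially stable Lipschitz algorithm. In particular it holds for $\Omega(\log n)$ steps of every Lipschitz algorithm, which is the optimal order.

Finally, we settle their prediction that the entrywise approximation of debiased power iteration lasts for about $\sqrt n$ steps. With probability bounded away from zero it breaks down after order $n^{1/3}\log n$ steps. It reaches $n^{1/2-o(1)}$ steps precisely on the event $\|A\|\le2$.

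## 1 Introduction

A *general first-order method* (GFOM) [CMW20] alternates coordinatewise maps with multiplication by a symmetric matrix $A\in\mathbb R^{n\times n}$. After merging consecutive coordinatewise steps, a GFOM of length $t$ reads
$$x_s=f_s(y_0,\dots,y_{s-1}),\qquad y_s=Ax_s,\qquad 0\le s\le t,\tag{1}$$
where $f_0$ is constant. Power iteration, proximal gradient descent and approximate message passing (AMP) are examples.

For a Wigner matrix $A$, Jones and Pesenti [JP24] write the iterates in terms of the vectors
$$Z_{\alpha,i}=\sum_{\substack{\phi:V(\alpha)\to[n]\text{ injective}\\ \phi(\mathrm{root})=i}}\ \prod_{\{u,v\}\in E(\alpha)}A_{\phi(u)\phi(v)},$$
indexed by rooted graphs $\alpha$. Their *classification theorem* identifies the limiting joint moments of these vectors. Their *tree approximation theorem* says that $x_t$ is close to a combination $\widehat x_t$ of trees when the $f_s$ are polynomials.

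Both theorems require constant size and constant time. Beyond that, [JP24, Section 6] treats one linear iteration, for $n^\delta$ steps with $\delta<1/10$. It predicts that this range extends to $t\ll\sqrt n$, and that other well-behaved GFOMs also have a long-time tree approximation. How far does the theory reach?

### 1.1 Our contributions

**Large diagrams.** We work with connected simple diagrams. Let $\bar Z_\alpha$ be $Z_\alpha$ scaled to have variance about 1, and let $\bar Z^\infty_\alpha$ be the corresponding product of Hermite polynomials in independent Gaussians (Section 2).

**Theorem 1.1** (Classification; see Theorem 3.1 and Proposition A.1). *Fix $q\ge3$ and $a,b\ge0$ with*
$$a+b\log(r-1)<1-\tfrac2r\qquad\text{for all integers }3\le r\le q.\tag{2}$$
*Consider diagrams with at most $n^{a+o(1)}$ vertices, degrees at most $(b+o(1))\log n$, bounded root degree and boundedly many cycles. Uniformly over such diagrams and over $i_1,\dots,i_q\in[n]$,*
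$$\mathbb E\prod_{j=1}^q\bar Z_{\alpha_j,i_j}=\mathbb E\prod_{j=1}^q\bar Z^\infty_{\alpha_j,i_j}+O(n^{-\Omega(1)}).$$
*If one inequality in (2) is strictly reversed and the entries have a symmetric law, the conclusion fails, already for trees.*

At constant size the error is $O(n^{-1/2})$, as in [JP24, Theorem 1.1]. The theorem also describes the cyclic diagrams at their own scale. It applies to linear combinations with no loss in the number of terms.

**Long nonlinear iterations.** The vector $\widehat x_t$ makes sense for all Lipschitz $f_s$ (Section 2). Our only further hypothesis limits how much the algorithm amplifies perturbations. Put $f=(f_0,\dots,f_t)$.

**Definition 1.2.** A Lipschitz GFOM is *$\Lambda$-stable*, for $\Lambda\ge1$, if $|f(0)|\le\Lambda$ and the following holds. For every probability space and every self-adjoint operator $B$ on its $L^2$ space with $\|B\|\le2$, the solution $x\in(L^2)^{t+1}$ of $x=f(Bx+h)$ is a $\Lambda$-Lipschitz function of $h\in(L^2)^{t+1}$.

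**Theorem 1.3** (Tree approximation of GFOMs). *There is an absolute constant $c>0$ such that, for large $n$, every $\Lambda$-stable GFOM of length $t$ with $t,\Lambda\le n^c$ satisfies*
$$\frac1n\sum_{s=0}^t\mathbb E\|x_s-\widehat x_s\|_2^2\le n^{-c}.$$

The nonlinearities may depend on $n$ and need not be smooth. The theorem covers the following cases.

- If each coordinatewise step is $L$-Lipschitz and at most $L$ in absolute value at the origin, then $\Lambda\le e^{O_L(t)}$. So every such GFOM is covered for $c_L\log n$ steps.
- Let $x_{s+1}=\phi_s(\alpha_sx_s+\beta_sAx_s)$, where $|\alpha_s|+2|\beta_s|\le1$, $\phi_s$ is 1-Lipschitz and $|\phi_s(0)|\le1$. Each step is nonexpansive, so $\Lambda=O(t^{3/2})$ and $n^{\Omega(1)}$ steps are covered. An example is proximal gradient descent on $\frac12\langle x,(2-A)x\rangle$ plus a separable convex penalty.
- The iteration (3) below has $\Lambda=O(t^2)$.

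Appendix B shows that the order $\log n$ is optimal and that $\Lambda$ must be polynomially bounded. It also shows that the $\ell_\infty$ norm and the rate $n^{-1/2}$, which [JP24] obtain for fixed polynomials, are both false in this generality. We do not determine the best exponent $c$.

**The $\sqrt n$ prediction.** As in [JP24, Section 6], let $A$ have zero diagonal and uniform $\pm(n-1)^{-1/2}$ entries. Debiased power iteration is
$$x_{-1}=0,\qquad x_0=\vec1,\qquad x_{t+1}=Ax_t-x_{t-1}.\tag{3}$$
Its tree approximation is $p_t=Z_{t\text{-path}}$.

**Theorem 1.4.** *Fix $\gamma>0$.*

*(a) Almost surely, $\max_{t\le n^{1/3-\gamma}}\|x_t-p_t\|_\infty\to0$.*

*(b) Let $t\le n^{1/2-\gamma}$ with $t/(n^{1/3}\log n)\to s\in[0,\infty]$, and put*
$$\mathcal E=\Big\{n^{2/3}(\|A\|-2)\le\frac1{36s^2}\Big\}.$$
*In probability, $\|x_t-p_t\|_\infty$ tends to $0$ on $\mathcal E$ and to $\infty$ on $\mathcal E^c$.*

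Asymptotically, $\Pr(\mathcal E^c)$ lies between $1-F_1(1/(36s^2))$ and twice that number, where $F_1$ is the Tracy–Widom distribution function. So the exponent $1/10$ improves to $1/3$ and no further. The case $s=\infty$ shows that the predicted exponent $1/2$ is attained on $\{\|A\|\le2\}$. This event has probability bounded away from 0 and 1, since $F_1(0)\approx0.83$.

### 1.2 Related work

**Comparison with prior work.** Tree expansions of AMP at constant time appear in [BLM15, MW22, IS24]. Gorini, Jones, Kunisky and Pesenti [GJKP26] extend the diagram theory to many other matrices, again for polynomial GFOMs of constant length. Polynomials of growing degree are compared with AMP in [FJSW26], at the level of estimation error. We know of no earlier tree approximation for nonlinear GFOMs of growing length.

**Long-time state evolution and the cavity method.** Distributional results for a growing number of steps include [RV18, LW22, Han24, Han25]. Theorem 1.3 instead identifies the iterate as a function of $A$. Our leave-one-out expansion is the dynamical cavity method, of which [BHX23, FKLLS25, DGPZ26] give rigorous versions. Adding noise to avoid degenerate covariances is also a known device [BMN20]. The new steps are to keep every loss polynomial in $t$ and $\Lambda$, and to pass from the cavity equation to the Fourier coefficients of large trees.

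**Random matrix theory.** The scale $n^{1/3}$, and the cubic graphs responsible for it, are familiar from the analysis of non-backtracking walks by Feldheim and Sodin [FS10]. Zhang [Zha26] finds the same scale for polynomial approximation of the top eigenvector.

### 1.3 Organization of the paper

Section 2 collects definitions and tools. Sections 3, 4 and 5 prove the three theorems in turn. The appendices contain the counterexamples.

## 2 Preliminaries

Outside Section 5 we use the model of [JP24]. The variables $\xi_{ij}=\sqrt nA_{ij}$, $i\le j$, are independent, with a fixed law $\mu$ off the diagonal and a fixed law $\mu_0$ on it. Both laws are subgaussian, and $\mu$ has mean 0 and variance 1. The monomials $\xi_G=\prod_{e\in G}\xi_e$, for $G\subseteq\binom{[n]}2$, are orthonormal.

**Diagrams.** A *diagram* is a connected rooted simple graph. Put $v(\alpha)=|V(\alpha)|-1$ and $\operatorname{cyc}(\alpha)=|E(\alpha)|-v(\alpha)$, and define
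$$\bar Z_\alpha=n^{\operatorname{cyc}(\alpha)/2}\,|\mathrm{Aut}(\alpha)|^{-1/2}Z_\alpha .$$
For fixed $i$ the variables $\bar Z_{\alpha,i}$ are orthogonal. With $(n)_v$ the falling factorial,
$$1-|V(\alpha)|^2/n\ \le\ \mathbb E\bar Z_{\alpha,i}^2=(n-1)_{v(\alpha)}\,n^{-v(\alpha)}\ \le\ 1.\tag{4}$$

A *branch* is a diagram that is nonempty and connected after its root is deleted. Let $\bar Z^\infty_{\sigma,i}$, over branches $\sigma$ and labels $i$, be independent standard Gaussians. If $\alpha$ consists of $d_\sigma$ copies of each branch $\sigma$ glued at the root, put
$$\bar Z^\infty_{\alpha,i}=\prod_\sigma h_{d_\sigma}(\bar Z^\infty_{\sigma,i})\big/\sqrt{d_\sigma!}\,,$$
where $h_d$ is the monic Hermite polynomial.

**The tree approximation.** Drop the label $i$. Let $\Omega$ be the $L^2$ space of the Gaussians $\bar Z^\infty_\sigma$ for which $\sigma$ is a tree. The variables $\bar Z^\infty_\tau$, over all rooted trees $\tau$, form an orthonormal basis of $\Omega$. Put $Z_\tau^\infty=|\mathrm{Aut}(\tau)|^{1/2}\bar Z_\tau^\infty$.

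Let $\tau^+$ be $\tau$ with a new root attached to the old one. The map $Z^\infty_\tau\mapsto Z^\infty_{\tau^+}$ extends to an isometry $X\mapsto X^+$ onto the closed linear span of the Gaussians. Write $X\mapsto X^-$ for its adjoint and put $\mathbf AX=X^++X^-$, so that $\|\mathbf A\|\le2$. If the children of the root of $\tau$ carry the subtrees $\tau_1,\dots,\tau_\ell$, then $Z^\infty_\tau$ is the Wick product of the Gaussians $(Z^\infty_{\tau_k})^+$.

The *asymptotic states* $X_s\in\Omega$ solve (1) with $\mathbf A$ in place of $A$. The *tree approximation* is $\widehat x_s=\Phi(X_s)$, where $\Phi$ is the linear map $Z^\infty_\tau\mapsto Z_\tau$. By (4), $\mathbb E\,\Phi(X)_i^2\le\|X\|^2$. For polynomial $f_s$ these are the definitions of [JP24].

**Tools.** We write $U\prec V$ if $\Pr(|U|>n^\kappa V)\le n^{-C}$ for all fixed $\kappa,C>0$ and large $n$.

**Fact 2.1** ([EYY12, Theorems 2.1 and 2.2]). *Let $A$ have zero diagonal and i.i.d. centered subgaussian entries of variance $1/(n-1)$. Then $(\|A\|-2)_+\prec n^{-2/3}$. The number of eigenvalues with $|\lambda|\ge2-\kappa$ is $\prec1+n\kappa^{3/2}$, uniformly in $\kappa\ge0$. If $w=z+1/z$ with $|z|<1$, $|w|\le5$ and $|\operatorname{Im}w|\ge n^{-1+\Omega(1)}$, then uniformly*
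$$\big((w-A)^{-1}\big)_{ii}-z\prec(n|\operatorname{Im}w|)^{-1/2}.$$
*Consequently all entries of unit eigenvectors are $\prec n^{-1/2}$.*

In our model the diagonal has norm $\prec n^{-1/2}$, so the median of $\|A\|$ is at most $2+n^{-1/3}$. Truncating the $\xi_{ij}$ at $n^{1/4}$ and applying Talagrand's convex concentration inequality gives, for large $n$,
$$\Pr(\|A\|>2+n^{-1/10})\le\exp(-n^{1/10}).\tag{5}$$

**Fact 2.2** ([BBLM05, Theorem 2]). *Let $\phi$ be a function of independent variables, and let $\phi^{(e)}$ be its value after resampling variable $e$. For integers $k\ge2$,*
$$\|\phi-\mathbb E\phi\|_{L^k}\le C\sqrt k\,\Big\|\Big(\sum\nolimits_e(\phi-\phi^{(e)})^2\Big)^{1/2}\Big\|_{L^k}.$$

We also use the Hoeffding and Hanson–Wright inequalities, Wick calculus [Jan97], and hypercontractivity. The last says that $\|P\|_{L^q}\le(q-1)^{D/2}\|P\|_{L^2}$ for Gaussian or Rademacher polynomials of degree at most $D$.

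## 3 Classification of poly(n)-Size Diagrams

Let $\mathcal D$ be the set of diagrams with $v(\alpha)\le m$, $\operatorname{cyc}(\alpha)\le k$, root degree at most $D$, and all other degrees at most $\Delta$. Fix $q\ge3$ and put
$$\beta_r=\sqrt{(r-1)^\Delta m/n},\qquad\varepsilon=\beta_q+\max_{3\le r\le q}n\beta_r^r.$$

**Theorem 3.1.** *For $j\in[q]$ let $u_j=\sum_{\alpha\in\mathcal D}a_{j,\alpha}\bar Z_{\alpha,i_j}$ with $\sum_\alpha a_{j,\alpha}^2\le1$. Define $u_j^\infty$ in the same way from $\bar Z^\infty$. If $\varepsilon\le1$, then*
$$\Big|\mathbb E\prod_ju_j-\mathbb E\prod_ju_j^\infty\Big|\le C^{1+k}(q-1)^{qD/2}\,\varepsilon,\qquad C=C(q,\mu).$$

Condition (2) gives $\varepsilon=n^{-\Omega(1)}$, so this implies the first part of Theorem 1.1. In the proof we fix only the vertices shared by three or more diagrams, and sum over everything else by Cauchy–Schwarz.

*Proof.* Write $u_j=\sum_Gw_j(G)\xi_G$, summing over connected labeled graphs containing $i_j$. By (4), $\sum_Gw_j(G)^2\le1$. Since $w_j$ is invariant under permutations fixing $i_j$, every set $W'\not\ni i_j$ satisfies
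$$\sum_{G:\,V(G)\supseteq W'}w_j(G)^2\le\Big(\frac m{n-1}\Big)^{|W'|}.\tag{6}$$

Only tuples $(G_1,\dots,G_q)$ in which no edge occurs exactly once contribute. For such a tuple let $S_v=\{j:v\in V(G_j)\}$. Let $W$ consist of the labels $i_1,\dots,i_q$ and all $v$ with $|S_v|\ge3$. Call $(S_v)_{v\in W}$ the *pattern* of the tuple, and put $W_j=W\cap V(G_j)$. The pattern is *trivial* if $W_j=\{i_j\}$ for all $j$.

A vertex $v\in V(G_j)\setminus W$ has $S_v=\{j,j'\}$, and it has the same edges in $G_j$ and $G_{j'}$. Hence each component of $G_j-W_j$, with all its incident edges, is shared with a single partner $j'$. The component has a neighbor $v\in W_j$, and $j'\in S_v\setminus\{j\}$.

*Nontrivial patterns.* Fix a pattern. The graph $G_j$ has at most $|W_j|+k$ edges inside $W_j$, and every edge of multiplicity at least 3 lies inside $W$. Thus $|\mathbb E\prod_j\xi_{G_j}|\le\prod_jC^{|W_j|+k}$.

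For $|S|\ge2$, let $H_S$ be the set of edges that lie in exactly the graphs $G_j$ with $j\in S$. By the description of the components, the number of possible partitions $(H_S)_{S\ni j}$ of a given $G_j$ is at most
$$2^{q(|W_j|+k)}(q-1)^D\prod_{v\in W_j\setminus\{i_j\}}(|S_v|-1)^\Delta.\tag{7}$$
Let $F_j((H_S)_{S\ni j})$ equal $|w_j(G_j)|$ on the partitions that occur with this pattern, and zero otherwise.

Each variable $H_S$ appears in at least two of the functions $F_j$. Summing out one variable at a time by Cauchy–Schwarz gives $\sum\prod_jF_j\le\prod_j\|F_j\|_{\ell_2}$, a form of Finner's inequality [Fin92]. By (6) and (7), the pattern contributes at most
$$C^{1+k}(q-1)^{qD/2}\prod_j\ \prod_{v\in W_j\setminus\{i_j\}}C\beta_{|S_v|}.$$
The sum of the double product over nontrivial patterns is at most
$$(1+C\beta_q)^{q^2}\big(1+C\max_{3\le r\le q}\beta_r^r\big)^n-1=O(\varepsilon).$$

*The trivial pattern.* Fix $\alpha_1,\dots,\alpha_q$. A tuple of embeddings with trivial pattern is specified by three choices:

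- a pairing of all the branches, in which partners belong to different factors with equal root labels;
- an isomorphism for each pair;
- distinct non-root labels for the $\ell\le qm/2$ resulting vertices.

By Wick's formula, the number of ways to make the first two choices, divided by $\prod_j|\mathrm{Aut}(\alpha_j)|^{1/2}$, is $\mathbb E\prod_j\bar Z^\infty_{\alpha_j,i_j}\ge0$. The third choice and the normalization give a factor $(n-\rho)_\ell/n^\ell=1-O(m^2/n)$, where $\rho\le q$ counts the distinct roots. The total error is therefore at most
$$O(m^2/n)\ \mathbb E\prod_j\sum_\alpha|a_{j,\alpha}|\bar Z^\infty_{\alpha,i_j}\le O(m^2/n)\,(q-1)^{qD/2},$$
by Hölder's inequality and hypercontractivity. Finally, $m^2/n\le(n\beta_3^3)^2\le\varepsilon$. ∎

## 4 Tree Approximation for poly(n) Iterations

This section proves Theorem 1.3.

- In Section 4.1 we smooth the algorithm and add noise.
- In Section 4.2 we prove a cavity equation for the modified algorithm.
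- In Section 4.3 we use it to compute Fourier coefficients, one generation of a tree at a time.
- In Section 4.4 we identify these coefficients in $\Omega$ and show that they carry almost all the mass.

### 4.1 Smoothing and conventions

Let $d=t+1$. A trajectory is a matrix with $d$ columns. Operators act on its columns and $f$ acts on its rows. We write $|\cdot|$ for Euclidean norms of vectors and tensors over $\mathbb R^d$, and $\|\cdot\|$ for the Frobenius or $L^2$ norm of a trajectory. A map $\mathbb R^d\to\mathbb R^d$ is *causal* if output $s$ depends only on the inputs before $s$.

Let $M=\lfloor n^{c_1}\rfloor$ for a small absolute constant $c_1$, and assume $d,\Lambda\le M$. Put $\eta=M^{-1/2}$ and $\varphi(y)=\mathbb Ef(y+\eta g)$, where $g\sim\mathcal N(0,I_d)$. Define $\Psi_B(y)=y-B\varphi(y)$. This is a bijection because $\varphi$ is causal.

**Lemma 4.1.** *The map $f$ is $\Lambda$-Lipschitz, so $|\varphi-f|\le\Lambda\eta\sqrt d$. If $B$ is self-adjoint and $\|B\|\le2+\frac1{2\Lambda}$, then*
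$$\|y-y'\|\le6\Lambda\,\|\Psi_B(y)-\Psi_B(y')\|.\tag{8}$$

*Proof.* For the first claim take $B=0$ in Definition 1.2.

Next let $\|B\|\le2$. Adjoin $g$ to the probability space, and use the self-adjoint operator $B\mathbb E_g$ with input $h+\eta g$. If $x'$ is the solution, then $x=\mathbb E_gx'$ solves $x=\varphi(Bx+h)$. So this solution is also $\Lambda$-Lipschitz in $h$.

In general write $B=B_0+E$ with $\|B_0\|\le2$ and $\|E\|\le\frac1{2\Lambda}$. Then $x=\varphi(y)$ is the solution for $B_0$ with input $\Psi_B(y)+Ex$. Hence $\|x-x'\|\le2\Lambda\|\Psi_B(y)-\Psi_B(y')\|$, and (8) follows from $y=\Psi_B(y)+Bx$. ∎

Let $g_1,\dots,g_n$ be independent $\mathcal N(0,I_d)$ vectors, independent of $A$. For $V\subseteq[n]$, let $A^V$ be the principal submatrix. Define the *run on $V$* by
$$\Psi_{A^V}(y^V)=\eta(g_j)_{j\in V},\qquad u^V=\varphi(y^V).$$
Its rows are $u_j^V\in\mathbb R^d$, and we put $u=u^{[n]}$.

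We use three conventions.

- "poly" denotes $M^{O(1)}$ and $\epsilon$ denotes $M^{O(1)}n^{-1/2}$. The exponents are absolute and may change from line to line. For example, the first four derivatives of $\varphi$ are at most poly.
- A bound is *very likely* if it fails with probability at most $\exp(-M^p)$. The constant $p$ can be taken as large as we wish by increasing those exponents. Union bounds over $n^{O(M)}$ events preserve this. By (5), $\|A\|\le2+\frac1{4\Lambda}$ is very likely.
- Every random quantity below is at most $(n+\|A\|+\|g\|)^{O(M^3)}$, by iterating the recursion. Its $L^k$ norms for $k\le\mathrm{poly}$ are thus at most $\exp(M^5)$. So we may discard the complements of very likely events when taking moments.

Only finitely many exponents occur. We choose $c_1$ last, small enough that (5) suffices and that every $\epsilon$ is at most $M^{-2}$.

### 4.2 The cavity equation

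Put $Q=\mathbb E[u_1u_1^\top]$, $\Sigma=Q+\eta^2I$ and $b=\eta^{-1}\mathbb E[u_1g_1^\top]$. For $i\notin U$ define the cavity field
$$v_i^U=\sum_{j\in U}A_{ij}u_j^U+\eta g_i .$$

**Lemma 4.2.** *There is a deterministic smooth map $G:\mathbb R^d\to\mathbb R^d$ such that $F=\varphi\circ G$ is causal, all derivatives of $G$ are bounded, and $|G(0)|$ and the first four derivatives are at most poly. Moreover:*

*(i) Very likely, for all $|V|\ge n-M$, we have $\max_j|u_j^V|\le\mathrm{poly}$, and $Q^V:=\frac1n\sum_ju_j^V(u_j^V)^\top$ satisfies $|Q^V-Q|\le\epsilon$.*

*(ii) Very likely, $|u_i^V-F(v_i^U)|\le\epsilon$ for all $U\subset V$ with $|U|\ge n-M$ and all $i\in V\setminus U$.*

*(iii) If $W\sim\mathcal N(0,\Sigma)$, then $\|G(W)-bF(W)-W\|_{L^2}\le\epsilon$.*

*Proof.* Given a matrix $B$ and a trajectory $y$, let $N$ be the block diagonal operator with blocks $\nabla\varphi(y_j)$, and let $S=(I-BN)^{-1}$. By (8), $\|S\|\le6\Lambda$ whenever $\|B\|\le2+\frac1{2\Lambda}$. Let $b^V$ be $\frac1n$ times the sum of the diagonal blocks of $NS$, evaluated at $(A^V,y^V)$. It is strictly lower triangular. Gaussian integration by parts gives $\mathbb Eb^{[n]}=b$. All bounds in this proof are very likely ones.

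*Step 1: adding a vertex.* Fix $i\in V$. Primes refer to the run on $V'=V\setminus\{i\}$. Put $a=(A_{ij})_{j\in V'}$ and $v=v_i^{V'}$. Comparing $y'$ with $0$ in (8) gives $\|y'\|,\|u'\|\le\mathrm{poly}\cdot\sqrt n$. Since $a$ is independent of $u'$, we get $|v|\le\mathrm{poly}$.

For $z\in\mathbb R^d$, let $y(z)$ be the run on $V$ with $z-v$ added to the input $\eta g_i$. Thus $y(v)=y^V$. Let $\rho$ be a large fixed power of $M$, with $|v|\le\rho/2$. The following estimates hold simultaneously for all $|z|\le\rho$.

Pad $y'$ with a zero row. It solves the equation for $y(z)$ up to a residual of norm poly, so
$$\|y(z)-(0,y')\|\le\mathrm{poly}.\tag{9}$$
In particular $\chi=\varphi(y_i(z))$ has norm at most poly. This gives the first part of (i).

The restriction of $y(z)$ to $V'$ is the run on $V'$ with the extra input $a\otimes\chi$. Put $\delta=S'(a\otimes\chi)$. Hoeffding's inequality, applied to the $d$ basis vectors in place of $\chi$, gives $\max_j|\delta_j|\le\epsilon$. By Taylor's formula, $y'+\delta$ solves the same equation with residual at most $\mathrm{poly}\cdot\sqrt n\max_j|\delta_j|^2\le\epsilon$. By (8),
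$$\big\|\varphi(y(z))_{V'}-u'-N'S'(a\otimes\chi)\big\|\le\epsilon .$$
Taking $z=v$ gives
$$\max_{j\ne i}|u_j^V-u_j^{V'}|\le\epsilon.\tag{10}$$
Inserting the expansion into row $i$ of the equation and applying the Hanson–Wright inequality gives
$$\big|y_i(z)-b^{V'}\varphi(y_i(z))-z\big|\le\epsilon.\tag{11}$$

*Step 2: concentration.* Let $\phi$ be an entry of $Q^V$ or $b^V$, viewed as a function of independent arguments $(B,y)$. Consider the convex set where $\|B\|\le2+\frac1{2\Lambda}$ and $\|y\|\le\mathrm{poly}\cdot\sqrt n$. There, the first two derivatives of $\phi$ with respect to the Frobenius norm are at most $\epsilon$. For $Q^V$ this is immediate. For $b^V$, the derivatives of $NS$ in unit directions have Frobenius norm at most poly, and $|\frac1n\operatorname{tr}R|\le n^{-1/2}\|R\|_F$.

By (9), removing a vertex therefore changes $Q^V$ and $b^V$ by at most $\epsilon$. It remains to treat $V=[n]$.

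Write each coordinate of each $g_j$ as $n^{-1/2}$ times a sum of $n$ standard Gaussians. Let $\zeta$ collect these variables and the $\xi_{jk}$, at most $2dn^2$ in all. Along any direction in $\zeta$,
$$\dot y=S(\dot Au+\eta\dot g),\qquad\ddot y=S\big(2\dot AN\dot y+A\nabla^2\varphi[\dot y,\dot y]\big).$$
The first formula shows that $\zeta\mapsto(A,y)$ has Jacobian of norm at most poly. Hence $|\nabla_\zeta\phi|\le\epsilon$.

Along a single coordinate $e$ we have $\|\dot A\|_F+\|\dot y\|\le\epsilon$, because the rows of $u$ are at most poly. So $\|\ddot y\|\le\mathrm{poly}/n$ and $|\partial_e^2\phi|\le\mathrm{poly}\cdot n^{-3/2}$. By (8), this persists when $\zeta_e$ moves by poly. Thus $\sum_e(\phi-\phi^{(e)})^2\le\epsilon^2$. Fact 2.2 with $k$ a large power of $M$ now gives
$$|Q^V-Q|+|b^V-b|\le\epsilon\qquad\text{for all }|V|\ge n-M .$$

*Step 3: the map $G$.* Freeze one realization on which all these bounds hold. Take $V=[n]$ and $i=1$, and define $G(z)=y_1(z)$ for all $z\in\mathbb R^d$. Its derivatives are bounded as claimed, by (8) and the inverse function theorem. Coordinate $s$ of $G$ depends only on $z_0,\dots,z_s$, so $F$ is causal.

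The map $\psi(y)=y-b\varphi(y)$ is injective by triangularity. By (11), $|\psi(G(z))-z|\le\epsilon$ for $|z|\le\rho$. This proves (iii).

Now return to the random run on $U\cup\{i\}$. By (11), $z_0=\psi(y_i^{U\cup\{i\}})$ is within $\epsilon$ of $v_i^U$. The map $z\mapsto z_0+z-\psi(G(z))$ sends a ball of radius $\epsilon$ around $z_0$ into itself. By Brouwer's theorem it has a fixed point $z$, and injectivity of $\psi$ gives $y_i^{U\cup\{i\}}=G(z)$. So (ii) holds for $V=U\cup\{i\}$. For larger $V$, apply (10) at most $M$ times. ∎

### 4.3 Fourier coefficients on trees

For $W\sim\mathcal N(0,\Sigma)$ put $D_\ell=\mathbb E\nabla^\ell F(W)$, an $\ell$-linear map into $\mathbb R^d$. Put also $Q'=\mathbb E[F(W)F(W)^\top]$. Let $\mathbb E_U$ denote expectation given $A^U$ and $(g_j)_{j\in U}$. Call these data *typical* if the bounds of Lemma 4.2(i) hold for $V=U$.

**Lemma 4.3.** *Let $|U|\ge n-M$, $i\notin U$ and $z=F(v_i^U)$. For typical data,*
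$$\mathbb E_U[zz^\top]=Q'+O(\epsilon),\qquad\mathbb E_U[zg_i^\top]=\eta D_1+O(\epsilon),$$
$$\sum_{J\subseteq U,\ |J|\le M}\Big|\mathbb E_U\Big[z\prod_{j\in J}\xi_{ij}\Big]-n^{-|J|/2}D_{|J|}[u_j^U:j\in J]\Big|^2\le\epsilon^2.\tag{12}$$

*Proof.* We replace the $\xi_{ij}$ by standard Gaussians one at a time, as in Lindeberg's method. At step $j$, let $H(s)$ be the vector of coefficients $\mathbb E_U[z\prod_{k\in J}\xi_{ik}\mid\xi_{ij}=s]$, indexed by $J\not\ni j$. By Bessel's inequality, $\|H''\|_{\ell_2}\le\mathrm{poly}/n$ and $\|H'''\|_{\ell_2}\le\mathrm{poly}\cdot n^{-3/2}$.

The coefficients on sets avoiding $j$ form the vector $\mathbb EH(\xi_{ij})$. It changes by at most $\mathrm{poly}\cdot n^{-3/2}$, and these changes add up to $\epsilon$.

The coefficients on sets containing $j$ form the vector $\mathbb E[\xi_{ij}H(\xi_{ij})]$. It changes by at most $\mathrm{poly}/n$. A set of size at most $M$ undergoes at most $M$ changes of this kind. By Cauchy–Schwarz, their sum has squared norm at most $Mn(\mathrm{poly}/n)^2\le\epsilon^2$.

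Next move the covariance of the noise linearly from $\eta^2I$ to $\Sigma-Q^U\succeq0$. The derivative of the coefficient vector is the coefficient vector of $\frac12\langle Q-Q^U,\nabla^2F(v_i^U)\rangle$. It has norm at most $\epsilon$ by Bessel's inequality. The field now has law $\mathcal N(0,\Sigma)$, and Gaussian integration by parts gives (12).

The same two replacements, applied to the means of $FF^\top$ and $\nabla F$, give the first two claims. ∎

Combine this with Lemma 4.2(ii) for $V=[n]$ and $U=[n]\setminus\{1\}$. We obtain $Q=Q'+O(\epsilon)$ and $b=D_1+O(\epsilon)$. Since $\epsilon\ll\eta^2$, we also have
$$0\preceq\Sigma-Q'\preceq2\eta^2I,\qquad\mathbb E_U[zz^\top]\preceq\Sigma\ \text{ for typical data.}\tag{13}$$

For a tensor $c$ of order $k$, put $\|c\|_\Sigma^2=\langle c,\Sigma^{\otimes k}c\rangle$. For $c\in\mathbb R^d$, the Hermite expansion of $\langle c,F\rangle$ gives
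$$\sum_{\ell\ge0}\frac1{\ell!}\|c\circ D_\ell\|_\Sigma^2=\langle c,Q'c\rangle\le\|c\|_\Sigma^2.\tag{14}$$
The constant here is exactly 1, so errors will only add up over the generations of a tree.

Define $\kappa(T)\in\mathbb R^d$ for rooted trees by
$$\kappa(T)=D_\ell[\kappa(T_1),\dots,\kappa(T_\ell)],$$
where $T_1,\dots,T_\ell$ are the subtrees at the children of the root and $\ell=0$ is allowed. For $I\subseteq V$, let $\mathcal F(V,I,m)$ be the set of labeled forests $T$ with $I\subseteq V(T)\subseteq V$ and $|V(T)|\le m$, in which each component contains exactly one vertex of $I$. Write $T^i$ for the component rooted at $i\in I$.

**Lemma 4.4.** *If $n-|V|+m\le M$ and $c\in(\mathbb R^d)^{\otimes I}$, then*
$$\Bigg(\sum_{T\in\mathcal F(V,I,m)}\Big(\mathbb E\big[\langle c,\textstyle\bigotimes_{i\in I}u_i^V\rangle\,\xi_T\big]-n^{-|E(T)|/2}\langle c,\bigotimes_{i\in I}\kappa(T^i)\rangle\Big)^2\Bigg)^{1/2}\le m\,\epsilon_1\|c\|_\Sigma,$$
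*where $\epsilon_1=M^{O(1)}n^{-1/2}$ does not depend on $V,I,m,c$.*

*Proof.* We use induction on $m$. The left side vanishes if $I=\emptyset$ or $|I|>m$. Otherwise put $U=V\setminus I$ and $z_i=F(v_i^U)$. Under $\mathbb E_U$ the $z_i$ are independent.

*Replacing $u_i^V$ by $z_i$.* Expand $\bigotimes_i(z_i+(u_i^V-z_i))$ and use Lemma 4.2(ii). The term that takes the difference on a set $I'$ is at most $\epsilon^{|I'|}$ times the norm of the contraction of $c$ with $(z_i)_{i\notin I'}$. By independence, (13) and $\Sigma\succeq\eta^2I$, this contraction has conditional second moment at most $\eta^{-2|I'|}\|c\|_\Sigma^2$. The total $L^2$ error is at most
$$\big((1+\epsilon/\eta)^{M}-1\big)\|c\|_\Sigma\le\epsilon\|c\|_\Sigma.$$
By Bessel's inequality, the coefficient vector changes by no more than this.

*Integrating out the rows in $I$.* A forest $T$ consists of disjoint sets $J_i\subseteq U$, the children of the roots, and a forest $T'\in\mathcal F(U,J,m-|I|)$ with $J=\bigcup_iJ_i$.

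Let $\mathcal R$ and $\mathcal R'$ be the maps from $(\mathbb R^d,\|\cdot\|_\Sigma)$ to $\ell_2$ obtained by pairing a vector with the two families of coefficients in (12). For typical data, $\|\mathcal R\|\le1$ by Bessel's inequality and (13), and $\|\mathcal R-\mathcal R'\|\le\epsilon$. Hence $\|\mathcal R^{\otimes I}-\mathcal R'^{\otimes I}\|\le(1+\epsilon)^M-1\le\epsilon$. By independence,
$$\mathbb E\big[\langle c,\textstyle\bigotimes_iz_i\rangle\,\xi_T\big]=\mathbb E\big[(\mathcal R^{\otimes I}c)_{(J_i)}\,\xi_{T'}\big].$$
Bessel's inequality in $T'$ lets us replace $\mathcal R$ by $\mathcal R'$ at cost $\epsilon\|c\|_\Sigma$. Let $\epsilon_1\|c\|_\Sigma$ bound the sum of the two costs so far.

*The next generation.* Put $\ell_i=|J_i|$ and $c_\ell=c\circ\bigotimes_iD_{\ell_i}$. The remaining discrepancy at $T$ is
$$n^{-|J|/2}\Big(\mathbb E\big[\langle c_\ell,\textstyle\bigotimes_{j\in J}u_j^U\rangle\,\xi_{T'}\big]-n^{-|E(T')|/2}\langle c_\ell,\bigotimes_{j\in J}\kappa(T'^j)\rangle\Big).$$
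There are at most $\prod_in^{\ell_i}/\ell_i!$ choices of $(J_i)$ with given sizes. By induction and the tensor power of (14), the sum of squares is at most
$$(m-|I|)^2\epsilon_1^2\sum_\ell\frac{\|c_\ell\|_\Sigma^2}{\prod_i\ell_i!}\le(m-1)^2\epsilon_1^2\|c\|_\Sigma^2 .$$
The triangle inequality completes the induction. ∎

### 4.4 Identifying the asymptotic state

Let $X=(X_0,\dots,X_t)$. Let $\Pi_M$ be the orthogonal projection onto the span of the trees with at most $M$ vertices.

Enlarge $\Omega$ to the $L^2$ space $\Omega'$ obtained by adjoining independent standard Gaussians $\zeta\in\mathbb R^d$, $(g'_k)_{k\ge1}$ and $(g''_k)_{k\ge1}$. Extend $+$ to an isometry of $\Omega'$ by sending an orthonormal basis of $\Omega^\perp$ to the $g'_k$. Extend $-$ and $\mathbf A$ accordingly. Their action on $\Omega$ is unchanged.

**Lemma 4.5.** $\|X-\Pi_MX\|\le18\Lambda^3\eta$.

*Proof.* The input $h=-\mathbf Af(0)$ gives the solution $f(0)$, so $\|X\|\le3\Lambda^2$.

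Let $Y\mapsto Y^\dagger$ be an isometry from $\Omega'$ into the span of the $g_k''$. Then $Y\mapsto\cos\eta\cdot Y^++\sin\eta\cdot Y^\dagger$ is also an isometry into the Gaussians. Use it in place of $+$ to define an operator $\mathbf A^\circ$ and, through recursive Wick products, variables $Z_\tau^\circ$.

By induction on the size of the trees, $(Z^\circ_\tau)$ has the law of $(Z^\infty_\tau)$, and $\mathbf A^\circ$ acts on it by the same rules. So the solution $X^\circ$ of (1) for $\mathbf A^\circ$ has the same tree coefficients as $X$. Since $\|\mathbf A^\circ-\mathbf A\|\le2\eta$, stability gives $\|X^\circ-X\|\le2\Lambda\eta\|X\|$.

The projection of a Wick product onto $\Omega$ is the Wick product of the projections. Hence $Z_\tau^\circ$ projects to $(\cos\eta)^{|E(\tau)|}Z_\tau^\infty$. Project $X-X^\circ$ onto $\Omega$ and use $1-(\cos\eta)^k\ge\frac13$ for $k\ge M$. ∎

**Lemma 4.6.** *There is $\tilde X\in(\Omega')^d$ with Gram matrix $Q'$ such that $\mathbb E[\tilde XZ_\tau^\infty]=\kappa(\tau)$ for every tree $\tau$, and $\|\tilde X-X\|\le C\Lambda^3\eta\sqrt d$.*

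*Proof.* Since $F$ is causal, we can solve recursively
$$\tilde X=F(W),\qquad W=\tilde X^++(\Sigma-Q')^{1/2}\zeta .$$
By induction on time, $W\sim\mathcal N(0,\Sigma)$ and $\tilde X$ has Gram matrix $Q'$.

For every $Y\in\Omega'$ we have $\mathbb E[WY^+]=\mathbb E[\tilde XY]$. Gaussian integration by parts against the Wick product $Z^\infty_\tau$ therefore shows that $\mathbb E[\tilde XZ_\tau^\infty]$ satisfies the recursion defining $\kappa$. Integration by parts against $Y^+$ gives $\tilde X^-=D_1\tilde X$. Thus
$$\Psi_{\mathbf A}(G(W))=\big(G(W)-bF(W)-W\big)+(\Sigma-Q')^{1/2}\zeta+(b-D_1)\tilde X .$$
This has norm $O(\eta\sqrt d)$, by Lemma 4.2(iii) and (13). Also $\|\Psi_{\mathbf A}(\mathbf AX)\|\le2\Lambda\eta\sqrt d$, because $X=f(\mathbf AX)$. By (8), $\|G(W)-\mathbf AX\|\le C\Lambda^2\eta\sqrt d$. Applying $\varphi$ finishes the proof. ∎

*Proof of Theorem 1.3.* Fix $i$, and write $x_i,\widehat x_i\in\mathbb R^d$ for the trajectories of coordinate $i$. Let $P$ be the orthogonal projection onto the span of the $\xi_T$ with $T\in\mathcal F([n],\{i\},M)$. By Lemma 4.6,
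$$\Phi(\Pi_M\tilde X)_i=\sum_Tn^{-|E(T)|/2}\kappa(T)\,\xi_T.$$
So Lemma 4.4 gives $\|Pu_i-\Phi(\Pi_M\tilde X)_i\|_{L^2}\le\epsilon$. We also have $\|u_i\|^2_{L^2}=\operatorname{tr}Q=\|\tilde X\|^2+O(\epsilon)$. By (4) and Pythagoras,
$$\|u_i-Pu_i\|_{L^2}^2\le\|\tilde X\|^2-\|\Pi_M\tilde X\|^2+\epsilon=\|\tilde X-\Pi_M\tilde X\|^2+\epsilon .$$
Since $\Phi$ is a contraction, Lemmas 4.5 and 4.6 now give $\|u_i-\widehat x_i\|_{L^2}\le C\Lambda^3\eta\sqrt d$.

The original trajectory satisfies $\Psi_A(y)=A(f-\varphi)(y)$. By (8) and exchangeability, $\|x_i-u_i\|_{L^2}\le C\Lambda^3\eta\sqrt d$ as well. Hence $\mathbb E|x_i-\widehat x_i|^2\le C\Lambda^6d/M$. This is at most $n^{-c}$ for $c=c_1/10$ and large $n$. ∎

## 5 The Lifetime of Debiased Power Iteration

We now prove Theorem 1.4. We have $x_t=U_t(A)\vec1$, where $U_t$ is the rescaled Chebyshev polynomial defined by
$$\sum_{t\ge0}z^tU_t(\lambda)=(1-z\lambda+z^2)^{-1},\qquad U_t(2\cos\phi)=\frac{\sin((t+1)\phi)}{\sin\phi}.$$
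Let $x_t^{\rm out}$ be the projection of $x_t$ onto the eigenvectors with $|\lambda|>2$. We show that this is the only significant part of $x_t-p_t$.

We may assume that $\gamma$ is small. In *regime (a)* put $T=n^{1/3-\gamma}$, and in *regime (b)* put $T=n^{1/2-\gamma}$. Let $\delta=n^{-\gamma/2}$ and $L=T/\delta$, so that $T\le L\le\delta\sqrt n$.

**Proposition 5.1.** *Let $1\le t\le T$. Then $\|x_t-x_t^{\rm out}-p_t\|_\infty$ is $\prec\sqrt\delta$ in regime (a), and tends to 0 in probability in regime (b).*

This follows from Lemmas 5.2 and 5.4 below.

### 5.1 Filtering out the spectral edges

Let $z=e^{-1/T+\mathrm i\theta}$ and $w=z+1/z$. For a function $H$ of $z$, define the filtered coefficient
$$[H]_t=\frac1{2\pi}\int_{|\sin\theta|\ge\delta}H(z)z^{-t}\,d\theta .$$
On these two arcs $|\operatorname{Im}w|\ge1/L$, and $|z^{-t}|\le e$ for $t\le T$. Put $\mathcal G=(w-A)^{-1}$ and $X(z)=z^{-1}\mathcal G\vec1$. A superscript $(i)$ means that row and column $i$ of $A$ are deleted.

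Conjugation by a diagonal matrix of random signs preserves the law of $A$. Hoeffding's inequality in these signs and Fact 2.1 give, for any function $k$,
$$(k(A)\vec1)_i\prec\Big(\sum_j|k(A)_{ij}|^2\Big)^{1/2}\prec\Big(\frac1n\operatorname{tr}|k(A)|^2\Big)^{1/2}.\tag{15}$$

On the arcs, $\sum_j|\mathcal G_{ij}|^2=|\operatorname{Im}\mathcal G_{ii}/\operatorname{Im}w|\prec L$. Let $a$ be row $i$ of $A$. The Schur complement formula gives $zX_i=\mathcal G_{ii}(1+za^\top X^{(i)})$ and $X_j-X_j^{(i)}=\mathcal G_{ji}X_i/\mathcal G_{ii}$. Therefore
$$X_i\prec\sqrt L,\qquad X_i-1-za^\top X^{(i)}\prec\frac L{\sqrt n}\le\delta,\qquad\|X-X^{(i)}\|_2\prec L\le\delta\sqrt n.\tag{16}$$
These quantities are deterministically at most $n^{O(1)}$, so the bounds also hold in mean square up to $n^{o(1)}$. By a net argument, they hold simultaneously in $\theta$.

**Lemma 5.2.** $\|x_t-x_t^{\rm out}-[X]_t\|_\infty\prec\sqrt\delta$.

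*Proof.* The vector is $k(A)\vec1$, where $k=U_t\mathbf 1_{[-2,2]}-h$ and $h(\lambda)=[(1-z\lambda+z^2)^{-1}]_t$. By (15), it suffices to show $\operatorname{tr}k(A)^2\prec n\delta$.

Write $\lambda=2\cos\phi$ with $\phi\in[0,\pi]$ when $|\lambda|\le2$. By Fact 2.1, the number of eigenvalues that lie outside $[-2,2]$ or have $\sin\phi\le\sigma$ is $\prec1+n\sigma^3$.

If $\sin\phi\ge2\delta$, then $k(\lambda)$ is the integral over the omitted arcs. There $|1-ze^{\pm\mathrm i\phi}|=\Omega(\sin\phi)$, so $|k(\lambda)|\le C\delta/\sin^2\phi$. Summing over dyadic ranges of $\sin\phi$, these eigenvalues contribute $\prec n\delta$.

For the other eigenvalues we bound the two terms separately. For all real $\lambda$, we have $|h(\lambda)|\le C\int d\theta/|w-\lambda|\le C\delta^{-1}\log n$. This contributes $\prec n\delta^3\cdot\delta^{-2}$. On $[-2,2]$ we have $|U_t|\le\min(T+1,1/\sin\phi)$. This contributes $\prec T^2+n\delta\le2n\delta$. ∎

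### 5.2 Comparison with the path diagram

**Lemma 5.3.** *For $0\le t\le T$ we have $\frac1n\mathbb E\|[X]_t-p_t\|_2^2\le n^{o(1)}\delta$. In regime (a), we also have $\frac1n\|[X^{(i)}]_t-p_t^{(i)}\|_2^2\prec\delta$.*

*Proof.* Split $(Ap_s)_i$ according to where the path visits $i$. This gives $Ap_0=p_1$ and
$$Ap_s=p_{s+1}+\Big(1-\frac{s-1}{n-1}\Big)p_{s-1}+r_s\qquad(s\ge1).$$
Here $r_{s,i}$ sums the graphs with $s+1$ edges that consist of a cycle through $i$ and a possibly empty path from $i$. Each graph is counted twice, so $\mathbb Er_{s,i}^2\le2s/(n-1)$. Put
$$P=\sum_{s\ge0}z^sp_s,\qquad R=\sum_{s\ge1}z^sr_s,\qquad S=\sum_{s\ge1}z^s\frac{s-1}{n-1}p_{s-1}.$$
By orthogonality, the $L^2$ norms of $P_i$, $R_i$ and $S_i$ are $O(\sqrt T)$, $O(T/\sqrt n)$ and $O(T^{3/2}/n)$. Parseval's identity for the indicator of the omitted arcs gives $\mathbb E(p_t-[P]_t)_i^2=O(\delta)$. It remains to bound $[E]_t$, where $E=X-P$.

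The recursion gives $(w-A)E=R-S$. For two points $z,z'$ on the upper arc, with primes denoting values at $z'$,
$$(w'-\bar w)\langle E,E'\rangle=\langle E,R'-S'\rangle-\langle R-S,E'\rangle .$$
Moreover $|w'-\bar w|=\Omega(\delta(|\theta-\theta'|+1/T))$. The lower arc contributes the complex conjugate, so
$$\|[E]_t\|_2^2\le\frac1{\pi^2}\iint\overline{z^{-t}}\,z'^{-t}\,\frac{\langle E,R'-S'\rangle-\langle R-S,E'\rangle}{w'-\bar w}\,d\theta\,d\theta',\tag{17}$$
where $\iint|w'-\bar w|^{-1}d\theta\,d\theta'\le C\delta^{-1}\log n$.

Every monomial of $R'_i$ contains two or three distinct entries of row $i$. So $R_i'$ is orthogonal to every function that is affine in this row. Now $P_i$ is affine in row $i$, and by (16) so is $X_i$, up to an error $\prec\delta$. Hence
$$\big|\mathbb E\,\bar E_i(R'_i-S'_i)\big|\le n^{o(1)}\Big(\frac{\delta T}{\sqrt n}+\frac{\sqrt L\,T^{3/2}}n\Big)\le n^{o(1)}\delta^2.$$
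Taking expectations in (17) proves the first claim.

In regime (a), truncate the series at $s=T\log^2n$. The tails are superpolynomially small in $L^2$, uniformly in $\theta$. Theorem 3.1 applies to the truncated sums for every fixed $q$, with $\Delta=2$, $D=3$ and $k=1$. So $P_i$, $R_i$, $S_i$ and $(p_t-[P]_t)_i$ are $\prec$ their $L^2$ bounds above. Cauchy–Schwarz then gives
$$\tfrac1n\langle E,R'-S'\rangle\prec\sqrt L\,T/\sqrt n=\delta^{5/2},$$
and (17) yields $\frac1n\|[X]_t-p_t\|_2^2\prec\delta$.

This argument also applies to $A^{(i)}$. The coefficient $s-1$ in the recursion becomes $s$, and $\|X^{(i)}\|_2\prec\sqrt{nL}$ by (16). ∎

**Lemma 5.4.** *For $1\le t\le T$, the norm $\|[X]_t-p_t\|_\infty$ is $\prec\sqrt\delta$ in regime (a), and tends to 0 in probability in regime (b).*

*Proof.* Put $s=t-1$. We have $p_{t,i}=a^\top p_s^{(i)}$ and $[1]_t=O(\delta)$. By (16) and Hoeffding's inequality,
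$$([X]_t-p_t)_i\prec\delta+n^{-1/2}\big\|[X^{(i)}]_s-p_s^{(i)}\big\|_2 .$$
In regime (a) we conclude by Lemma 5.3. In regime (b), by (16) and Lemma 5.3, it suffices to show that $n^{-1/2}\max_i\Gamma_i$ is polynomially small in probability, where
$$\Gamma_i^2=\sum_{j\ne i}\big(p_{s,j}-p_{s,j}^{(i)}\big)^2.$$

Adjoin a new vertex $0$ with entries $A_{0k}=\xi_{0k}/\sqrt{n-1}$, where the $\xi_{0k}$ are fresh signs. Consider the sum over paths of length $s$ from $j$ that visit $0$. Let $H_{j,J}$ be the coefficient of $\prod_{k\in J}\xi_{0k}$ in this sum, where $|J|\in\{1,2\}$. Counting paths gives $\mathbb E\|H\|_2^2\le ns/(n-1)\le2s$.

Let $\mathbb E_i$ average over row $i$. For $i\notin J\cup\{j\}$, the entries $\mathbb E_iH_{j,J}$ are exactly the coefficients of $p_{s,j}-p^{(i)}_{s,j}$ as a quadratic polynomial in the signs of row $i$. By hypercontractivity, $\Gamma_i\prec\|\mathbb E_iH\|_2$.

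Each monomial of $H$ involves at most $s$ vertices, so $\sum_i\mathbb E\|H-\mathbb E_iH\|_2^2\le s\,\mathbb E\|H\|_2^2$. Therefore
$$\mathbb E\max_i\|\mathbb E_iH\|_2^2\le2(1+s)\,\mathbb E\|H\|_2^2=O(T^2)=O(\delta^2n).$$
Markov's inequality finishes the proof. ∎

### 5.3 The outlying eigenvalues

*Proof of Theorem 1.4.* If $\|A\|\le2$, then $x_t^{\rm out}=0$. Otherwise write $\|A\|=2\cosh\vartheta$ and put
$$Y=n^{-1/2}U_t(\|A\|)=n^{-1/2}\,\frac{\sinh((t+1)\vartheta)}{\sinh\vartheta}.$$
There are $\prec1$ eigenvalues outside $[-2,2]$, so (15) gives $\|x_t^{\rm out}\|_\infty\prec Y$.

For part (a), Fact 2.1 gives $\vartheta\prec n^{-1/3}$. Thus $Y\le n^{-1/2}(t+1)e^{t\vartheta}\prec n^{-1/6}$. Proposition 5.1, a union bound over $t$ and the Borel–Cantelli lemma prove (a).

For part (b) we need a matching lower bound. Let $v$ be a unit eigenvector for an eigenvalue of largest modulus. By sign symmetry, delocalization and the Berry–Esseen theorem, $|\langle v,\vec1\rangle|\ge1/\log n$ with probability $1-o(1)$. In that case $\|x_t^{\rm out}\|_\infty\ge n^{-1/2}\|x_t^{\rm out}\|_2\ge Y/\log n$.

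Put $\chi=n^{2/3}(\|A\|-2)$. Each of $n^{2/3}(\lambda_{\max}-2)$ and $n^{2/3}(-\lambda_{\min}-2)$ converges in law to the continuous distribution $F_1$ [Sos99, FS10]. So, outside an event of arbitrarily small probability, $\chi$ is bounded and stays away from both $0$ and $1/(36s^2)$.

When $\chi>0$, we have $\vartheta=(1+o(1))\sqrt\chi\,n^{-1/3}$. For $0<s<\infty$ this gives
$$Y=n^{s\sqrt\chi-1/6+o(1)}.$$
For $s=0$ we get $Y\le n^{-1/6+o(1)}$, and for $s=\infty$ the quantity $Y$ grows faster than any power of $n$. Thus $\|x_t^{\rm out}\|_\infty$ tends to $0$ on $\mathcal E$ and to $\infty$ on $\mathcal E^c$. Proposition 5.1 completes the proof. ∎

## A The size–degree tradeoff is sharp

**Proposition A.1.** *Let $\mu$ be symmetric, $r\ge3$, $0\le a<\frac12$ and $b\ge0$. Suppose that $\rho:=a+b\log(r-1)-1+\frac2r>0$. Then there are trees $\sigma$ with root degree 1, $n^{a+o(1)}$ vertices and degrees at most $b\log n+2$, and labels $i_1,\dots,i_r$, such that $\mathbb E\prod_{j=1}^r\bar Z_{\sigma,i_j}\to\infty$.*

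The corresponding Gaussian moment is bounded. Padding with one-vertex diagrams gives the last sentence of Theorem 1.1. For $a\ge\frac12$, use the example with $(r,a,b)=(3,\frac25,0)$.

*Proof.* Let $t=n^{a+o(1)}$ be even and tend to infinity. Let $d$ be the largest multiple of $r-1$ that is at most $b\log n$. Let $\sigma$ be a path of length $t$, the *spine*, rooted at one end and with $d$ leaves at each interior vertex. Then $m=v(\sigma)=o(\sqrt n)$ and $|\mathrm{Aut}(\sigma)|=(d+1)(d!)^{t-1}$.

Since $\mu$ is symmetric, every tuple of embeddings contributes a nonnegative amount. We count tuples in which $K=2k+1$ vertices, the *hubs*, lie on all $r$ spines, every other vertex is used twice, and every edge has even multiplicity. Here $k$ is a large constant. The monomial in $\xi$ of each such tuple has expectation at least 1.

*Spines.* If $r$ is even, group the spines in identical pairs with distinct roots. Each pair visits the hubs in a fixed order, at one of $\binom{t-1}K$ sets of positions.

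If $r$ is odd, do the same with $r-3$ spines and arrange the other three as follows. Start from a star with three edges, colored 1, 2 and 3. Repeat $k$ times: replace a cubic vertex by a triangle, giving each side the color of the opposite outgoing edge. The result has $K$ cubic vertices and $k+1$ edges of each color. Any two colors form a path through all the cubic vertices, since each replacement preserves this property.

Subdivide each color class to total length $t/2$, in one of $\binom{t/2-1}k^3$ ways. Orient the three paths so that each of the three endpoints is the root of one spine and the far end of another.

In both cases there are $\Omega(t^{rK/2-3/2})$ choices.

*Leaves.* At an interior spine vertex used twice, match the leaves in $d!$ ways. At a hub, let each pair of trees share $d/(r-1)$ leaves. The number of ways to do so is
$$(d!)^{r/2}\bigg(\frac{d!}{\big((d/(r-1))!\big)^{r-1}}\bigg)^{r/2}=(d!)^{r/2}(r-1)^{rd/2}n^{-o(1)}.$$
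The powers of $d!$ multiply to $(d!)^{r(t-1)/2}$. This cancels $|\mathrm{Aut}(\sigma)|^{r/2}$ up to $n^{o(1)}$.

*Labels.* The union has $r(m+1)/2-K(r/2-1)$ vertices, of which at most $r$ have fixed labels. Since $m=o(\sqrt n)$, injectivity costs only a factor $1-o(1)$. Dividing by $n^{rm/2}$, we obtain
$$\mathbb E\prod_{j=1}^r\bar Z_{\sigma,i_j}\ge n^{-r-o(1)}\Big(t^{r/2}(r-1)^{rd/2}n^{1-r/2}\Big)^K=n^{\rho rK/2-r-o(1)}.$$
This diverges once $K>2/\rho$. ∎

## B Limits of the tree approximation for Lipschitz GFOMs

Let $A$ have Gaussian entries and zero diagonal. Consider $x=\exp(\mathrm i\omega A\vec1)$, applied coordinatewise. Its real and imaginary parts are $O(\omega)$-stable GFOMs of length one.

For a standard Gaussian $g$, we have $e^{\mathrm i\omega g}=e^{-\omega^2/2}\sum_k(\mathrm i\omega)^kh_k(g)/k!$. When $g$ is the Gaussian of the one-edge tree, $\Phi$ sends $h_k(g)$ to the star with $k$ edges. Therefore
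$$\widehat x_i=e^{-\omega^2/2}\prod_{j\ne i}(1+\mathrm i\omega A_{ij}).$$

**Stability and time.** Take $\omega=n^{1/4+\gamma}$ with $\gamma>0$ small. Then $\mathbb E|\widehat x_i|^2=e^{-\omega^2}(1+\omega^2/n)^{n-1}\to0$, whereas $|x_i|=1$. So the approximation fails for $\Lambda$ of order $n^{1/4+\gamma}$. By repeated doubling, the same vector is computed by $O(\log n)$ steps that are each 2-Lipschitz. Hence the horizon $\log n$ for general Lipschitz GFOMs is optimal up to a constant.

**Rate.** For the same $\omega$, the vector $x/\omega$ comes from a single 1-Lipschitz map. Its root mean square error is $(1-o(1))n^{-1/4-\gamma}$, so the rate $n^{-1/2}$ cannot hold uniformly over such maps.

**Norm.** Take $\omega^2=\frac23\sqrt{n\log n}$. From $\log(1+y)\ge y-y^2/2$,
$$\log|\widehat x_i|\ge\frac{\omega^2}2\Big(\sum_jA_{ij}^2-1\Big)-\frac{\omega^4}4\sum_jA_{ij}^4.$$
With probability $1-o(1)$, every row has $\sum_jA_{ij}^4=(3+o(1))/n$, and some row has $\sum_jA_{ij}^2-1\ge(2-o(1))\sqrt{\log n/n}$. For the second claim, consider the first $n/\log n$ rows. Their common block shifts each centered row sum by $O(n^{-1/2})$. The remaining parts are independent scaled chi-squared variables, to which Cramér's moderate deviation estimate applies.

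Thus $\|\widehat x\|_\infty\ge n^{1/3-o(1)}$. For the 1-Lipschitz GFOM $x/\omega$, the $\ell_\infty$ error is at least $n^{1/12-o(1)}$. So the mean square norm in Theorem 1.3 cannot be replaced by the $\ell_\infty$ norm.
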